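\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Arbitrary Long-Range Spectral Statistics\\ in Classically Integrable Systems\\[4pt]
\large The Exact Range of the Berry--Robnik Approach and What Lies outside It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makino and Tasaki expressed the number variance of infinitely many independent spectral components through one function $\bar c$, and inferred that non-Poissonian statistics are possible in integrable systems. We determine exactly which functions $\bar c$ occur. Each is realized by a smooth nondegenerate integrable Hamiltonian whose components are proved to be asymptotically independent. This follows from a stronger result. With three or more degrees of freedom, \emph{every} stationary level sequence of finite variance, including those of the GOE and the GUE, is a semiclassical limit of such a system, and the number variance and spectral rigidity converge as well. With four or more degrees of freedom, every such sequence is also the limit in law of the entire spectrum of one fixed integrable operator with a quadratic principal part.
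\end{abstract}

\section{Introduction}\label{s1}

Two conjectures guide the study of energy levels in the semiclassical limit. After unfolding to unit mean spacing, the levels of a chaotic system should follow random matrix theory \cite{BGS}, and those of a generic integrable system with curved energy surfaces should follow Poisson statistics \cite{BT}. At long range the two cases are distinguished by the variance $\Sigma^2(L)$ of the number of levels in an interval of length $L$, or by the spectral rigidity $\Delta_3(L)$. Both grow logarithmically for the Gaussian ensembles, whereas Poisson statistics gives $\Sigma^2=L$ and $\Delta_3=L/15$.

The Poisson two-level law has been proved for several families of flat tori and boxes, under generic or Diophantine conditions \cite{Sarnak,Marklof,EMM,KMW}. The familiar exceptions in these families are caused by degeneracies. For rational parameters, and along subsequences for parameters very close to rationals, the two-level correlation diverges \cite{CK,Sarnak,Marklof}.

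A general explanation of Poisson statistics is based on the picture of Berry and Robnik \cite{BR}. Eigenstates condense on invariant regions of phase space, and the levels of different regions are assumed to be independent. Let the $i$th component have weight $\rho_i$, with $\sum_i\rho_i=1$, and write its number variance as $\rho_i(L-\int_0^Lc_i(r)\,dr)$. Makino and Tasaki \cite{MT} imposed two conditions in the limit of many components.
\begin{itemize}
\item Assumption (i): $\max_i\rho_i\to0$.
\item Assumption (ii): $\sum_i\rho_ic_i$ converges locally uniformly to a function $\bar c$.
\end{itemize}
From Pandey's addition formula \cite{Pandey} they obtained
\begin{equation}\label{MT}
\Sigma^2_{\bar c}(L)=L-\int_0^L\bar c(r)\,dr ,
\end{equation}
so that independence is compatible with non-Poissonian statistics. Makino, Minami and Tasaki \cite{MMT} later expressed $-\bar c$ as a sum of cumulative spacing distributions, which shows that it is nonnegative and nondecreasing. The probabilities $E(K,L)$ of finding $K$ levels were treated in \cite{Makino}. These results are conditional. They do not determine which $\bar c$ are possible, whether a finite nonzero $\bar c$ is attained by an actual system with independent components, or what can happen if independence fails. We answer all three questions.

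Integrable models with random matrix spectra have been constructed before, by fitting a one-dimensional potential \cite{Wu}, by interpolating a prescribed spectrum at the quantized actions \cite{Crehan,EP}, and by letting the order of an interaction grow with the particle number \cite{BLS}. The closest to our result is Crehan's theorem \cite{Crehan}. In those constructions the Hamiltonian has structure on the scale of a Planck cell, and its derivatives are not controlled in the classical limit. Indeed, with $f$ degrees of freedom, moving a single level by one mean spacing takes a bump of height $\hbar^f$ and width $\hbar$, whose derivatives of order greater than $f$ diverge. In our constructions all derivatives remain bounded on the classical scale, and the energy surfaces have nonzero curvature.

We now fix the terminology. A \emph{level sequence} $X$ is a random locally finite counting measure on $\mathbb R\times[0,1]$, with multiple points allowed. The first coordinate is the unfolded energy. The second is a label, which will record a position in phase space. We write $X(\varphi)=\int\varphi\,dX$ and denote averages by $\langle\cdot\rangle$. We call $X$ \emph{admissible} if it is stationary in the energy, its mean measure is Lebesgue measure, and its counts in bounded sets have finite variance. Any unlabelled stationary sequence of unit density and finite variance, such as the bulk GOE sequence, becomes admissible when given independent uniform labels.

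Convergence in law, for the vague topology, is tested by countably many functionals $\Phi_l(X)=e^{-X(\psi_l)}$, where each $\psi_l\ge0$ is continuous with compact support \cite{Kallenberg}. Fix also continuous functions $\varphi_m$ of the energy with $1_{[-m,m]}\le\varphi_m\le1_{[-m-1,m+1]}$. We write $X_k\Rightarrow X$ if
\begin{equation}\label{conv}
\langle\Phi_l(X_k)\rangle\to\langle\Phi_l(X)\rangle,\qquad
\langle X_k(\varphi_m)^2\rangle\to\langle X(\varphi_m)^2\rangle
\qquad\text{for all }l,m .
\end{equation}
This is convergence in a separable metric $d$, the usual product metric on these countably many numbers. It is equivalent to convergence in law together with uniform integrability of the squared counts. An admissible $X$ almost surely has no point on the boundary of a given rectangle. Hence \eqref{conv} implies the convergence of $E(K,L)$, $\Sigma^2(L)$ and $\Delta_3(L)$ for every $L$, both for the whole sequence and for the levels with labels in a given interval.

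Our first system consists of one oscillator and $f-1$ spins of dimension $N=1/\hbar$, where $f\ge3$. The actions range over $D=[0,\infty)\times[0,1]^{f-1}$. The commuting action operators have the joint spectrum
\[
I_i=\hbar(n_i+\tfrac12),\qquad n_1\ge0,\quad 0\le n_2,\dots,n_f<N .
\]
A function $H$ on $D$ defines an integrable system whose levels are exactly the values $H(I)$ and whose eigenstates condense on tori. We take $H$ close to
\begin{equation}
H_0(I)=I_1+6(I_2^2+\dots+I_f^2).
\end{equation}
The energy surfaces of $H_0$ are convex, with nonzero curvature. Above $E_0=6(f-1)$ the Thomas--Fermi density is $\hbar^{-f}$, and the invariant region $\{I_f\in\Omega\}$ has Liouville weight $|\Omega|$. For a \emph{window} $\mathcal W$, that is, a compact interval of positive length in $(E_0,\infty)$, put
\begin{equation}
X[H,\hbar,\mathcal W]=\sum_n\delta_{(\hbar^{-f}(H(I)-E),\;I_f)},\qquad E\text{ uniform in }\mathcal W .
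\end{equation}
The only average is the usual one over $E$.

\begin{theorem}\label{t1}
Let $f\ge3$.

\emph{(a)} For every admissible $X$ there are smooth Hamiltonians $H_\hbar$, converging to $H_0$ with all derivatives on bounded sets, such that
\[
X[H_\hbar,\hbar,\mathcal W]\Rightarrow X
\]
for every window $\mathcal W$, as $1/\hbar\to\infty$ through all integers. Each $H_\hbar$ is a sum of functions of single actions.

\emph{(b)} Let $E_*>E_0$ and $\mathcal W_k=[E_*+2\cdot4^{-k},E_*+3\cdot4^{-k}]$. There is one Hamiltonian $H\in C^\infty(D)$, independent of $\hbar$ and arbitrarily close to $H_0$ in $C^\infty$, with the following property. For some $\hbar_k\to0$ with $|\mathcal W_k|\ge1/|\log\hbar_k|$, every admissible $X$ is the limit, in the sense of \eqref{conv}, of a subsequence of
\[
X_k=X[H,\hbar_k,\mathcal W_k].
\]
\end{theorem}

The second theorem describes the limits that are compatible with independence. For a finite cluster $C=(x_1,\dots,x_n)$ of real numbers, repetitions allowed, set
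\[
\gamma_C=\frac1n\sum_{a,b=1}^n\delta_{x_a-x_b}.
\]
Let $\mathcal G$ be the vaguely closed convex hull of these measures.

\begin{theorem}\label{t2}
A finite function of $L\ge0$ is a pointwise limit of number variances of superpositions of independent stationary components satisfying Assumption (i) if and only if it has the form \eqref{MT} with
\begin{equation}\label{range}
\bar c(r)=1-\gamma([-r,r]),\qquad\gamma\in\mathcal G .
\end{equation}
Every such $\bar c$ is realized along a subsequence of the $X_k$ of Theorem \ref{t1}(b). Along it, for any partition of $[0,1]$ into intervals $\Omega_i$, the spectra of the regions $\{I_f\in\Omega_i\}$ converge jointly in law to independent sequences. Their number variances tend to $|\Omega_i|\Sigma^2_{\bar c}(L)$, and the total number variance tends to $\Sigma^2_{\bar c}(L)$.
\end{theorem}

The third theorem concerns a fixed operator at high energy, with no subsequence and no choice of windows. Let $Q$ be a nondegenerate real quadratic form in $f$ actions. Let $\mathcal K$ be a closed polyhedral cone with nonempty interior such that $Q>0$ on $\mathcal K\setminus\{0\}$. Put $V=\operatorname{vol}\{I\in\mathcal K:Q(I)\le1\}$, and let $\mu\in\mathbb R^f$ be a Maslov shift.

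\begin{theorem}\label{t3}
Suppose that $Q$ has at least two positive and two negative squares. For every admissible $X$ there is a smooth $H\ge0$ on $\mathcal K$ with
\begin{equation}\label{sym}
\partial^\alpha(H-Q)=o(|I|^{2-|\alpha|})\quad\text{as }|I|\to\infty,\text{ for all }\alpha,
\end{equation}
such that the unfolded levels $VH(I)^{f/2}$, $I\in(\mathbb Z^f+\mu)\cap\mathcal K$, seen from a uniform point of $[0,T]$, converge in law to $X$ as $T\to\infty$. Labels are ignored here. If $Q$ is rational and vanishes on a rational plane, the right side of \eqref{sym} can be replaced by $O(|I|^{1-|\alpha|}\log|I|)$.
\end{theorem}

The last assertion applies, for example, to four coupled oscillators with
\[
Q=(I_1+I_2)(I_1+2I_2)+(I_3+I_4)(I_3+2I_4).
\]
It also applies to the elliptic operator $\sum_{i=1}^2(-\Delta_i+\frac14\partial_{\phi_i}^2)$ on $S^2\times S^2$, where $\phi_i$ are the longitudes. In both cases a commuting perturbation of lower order produces the GOE gap probabilities.

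Section \ref{s2} reduces the problem to periodic patterns of levels. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in sections \ref{s3}, \ref{s4} and \ref{s5}. Section \ref{s6} treats a two-dimensional Schr\"odinger operator as an example, and section \ref{s7} discusses the scope of the results.

\section{Periodic level sequences}\label{s2}

Let $J$ be a positive integer and $s$ a bounded Borel function on $[0,1]$. Take independent uniform variables $U\in[0,J)$ and $\theta\in[0,1)$, and define
\begin{equation}\label{Y}
Y_{J,s}=\sum_{i\in\mathbb Z}\sum_{j=0}^{J-1}\delta_{(Ji+s(a_j)-U,\;a_j)},\qquad a_j=\frac{j+\theta}{J}.
\end{equation}
This is a superposition of $J$ arithmetic progressions with a common phase. It is admissible, and it has at most $L+J$ levels in any interval of length $L$. We call $s$ a \emph{step pattern} if it takes a constant value $s_j\in[0,J)$ on each interval $[j/J,(j+1)/J)$.

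Periodic approximation is a standard device, and a version with second moments is used in \cite{Bjorklund}. We need a labelled version.

\begin{lemma}\label{l1}
Every admissible $X$ is a $d$-limit of sequences $Y_{J,s}$ with step patterns $s$. It is also a $d$-limit of sequences $Y_{J,s}$ with smooth $s$.
\end{lemma}

\begin{proof}
Lay independent copies of the restriction of $X$ to $[0,T)$ end to end, and shift the result uniformly over $[0,T)$. Call this sequence $X^T$. A fixed bounded interval contains a junction with probability $O(1/T)$, independently of the blocks. If it contains none, the levels in it have the law given by $X$. If it contains one, its count is bounded by the sum of two counts of $X$ in intervals of the same length. Thus $X^T\Rightarrow X$ as $T\to\infty$.

Now fix $T$. Repeat the first $n$ blocks periodically, and average over a uniform shift in $[0,nT)$. Each functional in \eqref{conv} depends on a bounded interval and is at most a constant times one plus a squared count. By the ergodic theorem, its average tends almost surely to its mean under $X^T$. The shifts near the ends of the period involve boundedly many blocks, whose squared counts are almost surely $o(n)$, so they do not affect the limit.

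Let $J$ be the number of levels per period. Almost surely $J/(nT)\to1$, and the empirical distribution of the labels tends to Lebesgue measure. Fix a realization with all these properties. Dilate the period to $J$, number the levels of one period as $j=0,\dots,J-1$ in order of their labels, and let $s_j$ be their positions. The $j$th label differs from $j/J$ by $o(1)$, uniformly in $j$. A dilation by $1+o(1)$ and a change of labels by $o(1)$ preserve both convergence in law and uniform integrability. Hence $Y_{J,s}\Rightarrow X^T$ as $n\to\infty$, which proves the first claim.

A step pattern is an almost everywhere limit of uniformly bounded smooth functions. For fixed $J$, the corresponding sequences \eqref{Y} converge almost surely and have uniformly bounded counts. This proves the second claim.
\end{proof}

\section{Level statistics in the semiclassical limit}\label{s3}

To obtain \eqref{Y} we must produce arithmetic progressions from a curved energy surface. We use the well-known fact that a quadratic polynomial can permute the residues modulo an integer with only small prime factors (see, e.g., \cite{Rivest} for powers of two). If $K=2^a3^b$, then
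\begin{equation}\label{perm}
n\longmapsto6n^2+n\quad\text{is a bijection of }\mathbb Z/K\mathbb Z .
\end{equation}
Indeed, the difference of two values is $(n-n')(6(n+n')+1)$, and the second factor is prime to $K$.

Fix $J$ and a smooth $s$. For $N=1/\hbar$, let $K$ be the least integer $2^a3^b\ge N$. Since $\log2/\log3$ is irrational, $K/N\to1$. Put
\[
M=\lceil N/J\rceil,\qquad\Lambda=JMN^{f-3}K^2=(1+o(1))N^f .
\]
With $n_i=NI_i-\frac12$, define
\begin{align}
t&=Kn_1+n_2+6\sum_{i=2}^fn_i^2,\label{t}\\
\ell&=M\Bigl(N^{f-3}t+\sum_{i=3}^{f-1}N^{i-3}n_i\Bigr)+n_f,\label{ell}\\
H_N^{J,s}(I)&=\Lambda^{-1}\bigl(J\ell+s(I_f)\bigr).\label{HN}
\end{align}
The sum in \eqref{ell} is empty when $f=3$. The function \eqref{HN} is a sum of functions of single actions. The coefficients of the polynomial $t/K^2$ in $I$ tend to those of $H_0$. The difference $J\ell/\Lambda-t/K^2$ is affine in $I$, with coefficients $O(J/N^2)$. Therefore $H_N^{J,s}\to H_0$ with all derivatives on bounded sets.

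\begin{proposition}\label{p1}
For every window $\mathcal W$, we have $X[H_N^{J,s},1/N,\mathcal W]\Rightarrow Y_{J,s}$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Enlarge the set of quantum numbers to
\begin{equation}\label{box}
n_1\in\mathbb Z,\quad0\le n_2<K,\quad0\le n_3,\dots,n_{f-1}<N,\quad0\le n_f<JM .
\end{equation}
We claim that $n\mapsto(\ell,j)$, with $j=\lfloor n_f/M\rfloor$, is a bijection from \eqref{box} onto $\mathbb Z\times\{0,\dots,J-1\}$. Given $(\ell,j)$, Eq.~\eqref{ell} forces
\begin{equation}\label{nf}
n_f=jM+(\ell\bmod M).
\end{equation}
Repeated division of $(\ell-n_f)/M$ by $N$ then determines $n_3,\dots,n_{f-1}$ and $t$. By \eqref{perm}, Eq.~\eqref{t} modulo $K$ has exactly one solution $n_2$, and this determines $n_1$. The claim follows.

Call $(\ell,j)$ a \emph{slot}, located at the energy $J\ell/\Lambda$. It is \emph{vacant} if the corresponding $n$ is not an actual quantum number. Consider the slots within $O(1/\Lambda)$ of $\mathcal W$. For them
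\[
Kn_1\ge K^2(\min\mathcal W-E_0-o(1))>0,
\]
so a vacancy occurs only if $n_2\ge N$ or $n_f\ge N$. Each choice of $(n_2,\dots,n_f)$ contributes $K|\mathcal W|+O(1)$ of these slots. Their total number is thus $(1+o(1))\Lambda|\mathcal W|$, and the vacant fraction is
\[
1-\frac{N^2}{KJM}+o(1)\longrightarrow0 .
\]
For any fixed $m$, it follows that with probability tending to one there is no vacant slot within $m/\Lambda$ of $E$.

Write $\Lambda E=J\ell_0+U$ with $\ell_0\in\mathbb Z$ and $0\le U<J$, and put $\theta=(\ell_0\bmod M)/M$. Since $\Lambda|\mathcal W|/(JM)\to\infty$, the pair $(U,\theta)$ converges in law to two independent uniform variables. Let $i$ be bounded. Unless $\theta$ is within $O(1/M)$ of $0$ or $1$, Eq.~\eqref{nf} shows that the level in the slot $(\ell_0+i,j)$ satisfies
\[
I_f=\frac{j+\theta}{J}+o(1),\qquad\Lambda\bigl(H_N^{J,s}(I)-E\bigr)=Ji+s(I_f)-U .
\]
As $N^f/\Lambda\to1$, this proves convergence in law to \eqref{Y}.

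Finally, each $\ell$ carries at most $J$ levels. An energy interval of length $L/\Lambda$ therefore contains at most $L+2\sup|s|+J$ levels, for every $N$. The squared counts are uniformly bounded, and \eqref{conv} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(a)]
By Lemma \ref{l1}, choose $Y_k=Y_{J_k,s^{(k)}}\Rightarrow X$ with smooth $s^{(k)}$. Write $H_N^{(k)}$ for the corresponding functions \eqref{HN}. Enumerate the windows with rational endpoints. Choose increasing $N_k$ such that, for all $N\ge N_k$, the $C^k$ norm of $H_N^{(k)}-H_0$ on $\{I_1\le k\}$ is at most $1/k$, and
\[
d\bigl(X[H_N^{(k)},1/N,\mathcal W],Y_k\bigr)\le1/k
\]
for the first $k$ rational windows. Set $H_{1/N}=H_N^{(k)}$ for $N_k\le N<N_{k+1}$. The assertion then holds for rational windows. The functionals in \eqref{conv} are nonnegative, so approximation from inside and outside extends it to all windows.
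\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(b)]
By Lemma \ref{l1} and separability, there is a sequence $Y_k=Y_{J_k,s^{(k)}}$ with smooth $s^{(k)}$ that has every admissible $X$ as a limit point. Choose smooth functions $0\le\chi_k\le1$ of the energy, supported in $1<4^k(E-E_*)<4$ and equal to one for $\frac32\le4^k(E-E_*)\le\frac72$. Their supports are disjoint. Define
\begin{equation}\label{Huniv}
H=H_0+\sum_{k\ge1}\chi_k(H_0)\bigl(H_{N_k}^{(k)}-H_0\bigr),\qquad\hbar_k=1/N_k .
\end{equation}
Given $\varepsilon>0$ and $r\in\mathbb N$, take $N_k\ge\exp(4^k)$ so large that:
\begin{itemize}
\item the $k$th term of the sum has $C^{k+r}$ norm at most $\varepsilon2^{-k}$;
\item $|H_{N_k}^{(k)}-H_0|\le4^{-k-2}$ for $I_1\le E_*+2$, and $H_{N_k}^{(k)}>E_*+1$ for larger $I_1$;
\item $d\bigl(X[H_{N_k}^{(k)},\hbar_k,\mathcal W_k],Y_k\bigr)\le1/k$.
\end{itemize}
The series converges in $C^\infty$, and $\|H-H_0\|_{C^r}\le\varepsilon$. Moreover, $H-H_0$ vanishes to infinite order on $\{H_0=E_*\}$. Hence the Thomas--Fermi density of $H$ in $\mathcal W_k$ is $(1+o(1))\hbar_k^{-f}$, in agreement with our unfolding.

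The second condition gives $|H-H_0|\le|H_0-E_*|/16$ everywhere. Suppose that $H(I)$ or $H_{N_k}^{(k)}(I)$ lies within $4^{-k-1}$ of $\mathcal W_k$. In either case $\frac32\le4^k(H_0(I)-E_*)\le\frac72$, so that $H(I)=H_{N_k}^{(k)}(I)$. The two labelled spectra thus coincide within unfolded distance $4^{-k-1}N_k^f$ of $E$, and this distance tends to infinity. Consequently $d(X_k,Y_k)\to0$.
\end{proof}

\section{Number variance of independent components}\label{s4}

Limits of superpositions of independent sparse point processes are known to be infinitely divisible \cite{Kallenberg}. The necessity of \eqref{range} is a second-moment counterpart of that fact. We prove it directly, since convergence in law need not preserve the variance.

\begin{proof}[Proof of Theorem \ref{t2}]
For a stationary component of density $\rho_i$, define a measure $\gamma_i$ by
\[
\Bigl\langle\sum_{x,x'}\varphi(x)\psi(x'-x)\Bigr\rangle=\rho_i\int\varphi\,dx\int\psi\,d\gamma_i .
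\]
The sum is over all ordered pairs of its levels, the diagonal included. If $C$ is the random cluster of its levels in $[0,T)$, and $|C|$ is their number, then
\[
\Bigl(1-\frac{|r|}T\Bigr)_+\gamma_i(dr)=\frac{\langle|C|\,\gamma_C(dr)\rangle}{\langle|C|\rangle}.
\]
The right side is an average of cluster measures, so it belongs to $\mathcal G$ by the Hahn--Banach theorem. Letting $T\to\infty$ gives $\gamma_i\in\mathcal G$.

By independence, the superposition has number variance
\begin{equation}\label{sum}
\int(L-|r|)_+\,d\Bigl(\sum_i\rho_i\gamma_i\Bigr)(r)-L^2\sum_i\rho_i^2 .
\end{equation}
The last term tends to zero by Assumption (i). If \eqref{sum} has a finite limit for every $L$, the measures $\sum_i\rho_i\gamma_i\in\mathcal G$ are bounded on each compact set. A subsequence converges vaguely to some $\gamma\in\mathcal G$. The limit of \eqref{sum} is then
\[
\int(L-|r|)_+\,d\gamma(r)=\int_0^L\gamma([-r,r])\,dr,
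\]
which is \eqref{MT} with \eqref{range}.

Conversely, let $\gamma$ be the vague limit of finite convex combinations $\gamma^{(m)}=\sum_lp_l\gamma_{C_l}$. For each $l$, place copies of $C_l$ at the points of an independent Poisson process on $\mathbb R\times[0,1]$ with intensity $p_l/|C_l|$. Give every level of a copy the label of its Poisson point. The resulting sequence $Z_m$ is admissible, and its parts with disjoint sets of labels are independent. Its count in $[0,L]\times\Omega$ has mean $|\Omega|L$ and variance
\[
|\Omega|\int(L-|r|)_+\,d\gamma^{(m)}(r)\longrightarrow|\Omega|\,\Sigma^2_{\bar c}(L).
\]
Dividing the labels of $Z_m$ into $m$ equal intervals proves that \eqref{range} is sufficient.

It remains to realize $\bar c$. The $Z_m$ have a common mean measure and locally bounded second moments. Along a subsequence they therefore converge in law to a sequence $Z$ whose mean measure is Lebesgue measure. Almost surely no label of $Z$ lies at a given endpoint, so independence over disjoint label intervals passes to $Z$.

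By Theorem \ref{t1}(b), choose increasing $k_m$ with $d(X_{k_m},Z_m)\le1/m$. We may also require that the first two moments of the counts of $X_{k_m}$ and $Z_m$ differ by at most $1/m$ on the first $m$ rectangles $[0,L]\times\Omega$ with rational corners. Then $X_{k_m}\to Z$ in law, and the stated variances are obtained on rational rectangles. The two moments increase with the rectangle, and their limits are continuous in its corners. The conclusion therefore holds for all $L$ and $\Omega$.
\end{proof}

In this realization the limiting variance of every component corresponds to $c_i=\bar c$. Assumptions (i) and (ii) thus hold as the partition is refined.

Since every $\gamma\in\mathcal G$ satisfies $\gamma\ge\delta_0$, we recover the sign and monotonicity of $\bar c$ found in \cite{MMT}. These properties are not sufficient. For example, $\bar c(r)=-a\,1_{\{r\ge1\}}$ corresponds to $\gamma=\delta_0+\frac a2(\delta_1+\delta_{-1})$, and it occurs exactly for $0\le a\le1$. A mixture of singlets and doublets gives these values. No larger $a$ is possible, because each $\gamma_C$, and hence each element of $\mathcal G$, is positive definite.

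\section{High-energy limit of a fixed operator}\label{s5}

We now prove Theorem \ref{t3}. There is no fixed modulus $K$ in this setting, so \eqref{perm} cannot be used. Instead we construct a model cone with a nearly equidistant spectrum. We then cut $\mathcal K$ into pieces and move them onto $J$ copies of the model by integer symmetries of $Q$.

Fix $J$ and a step pattern $(s_j)$. In the first three steps we assume that $Q$ has integer coefficients and vanishes on a rational plane. A \emph{symbol of order} $a$ is a smooth function whose derivatives $\partial^\alpha$ are $O(|v|^{a-|\alpha|})$ at infinity.

\paragraph{Step 1. The model cone.}
Put $e=f-2$. Choose a basis of $\mathbb Z^f$ whose first two vectors span the isotropic plane. In the coordinates $v=(x_1,x_2,u)$, $u\in\mathbb R^e$, we have
\[
Q(v)=x_1y_1(u)+x_2y_2(u)+q(u).
\]
Here $q$ is an integer quadratic form, and $y_1,y_2$ are integer linear forms, independent because $Q$ is nondegenerate. Let $P$ be a large integer, exceeding in absolute value some nonzero $2\times2$ minor of $(y_1,y_2)$. Put $A=P!$ and
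\begin{equation}\label{tau}
\tau=AQ(v)+x_1=b_1x_1+b_2x_2+Aq(u),\qquad b_1=Ay_1(u)+1,\quad b_2=Ay_2(u).
\end{equation}
Define $\sigma>0$ by $2A\sigma^e/f=V/J$, and choose a cube $B=\beta+[0,\sigma]^e$ on which $y_1>0$. For $\tau>0$ set
\begin{equation}\label{F}
R=\sqrt{\tau/A},\quad M=\sigma R,\quad w=u-R\beta,\quad
h=\sum_{i=1}^e\frac{w_i}{M^i},\quad F=\frac{\tau+h}A .
\end{equation}
Call $v\in\mathbb Z^f$ \emph{regular} if
\[
\tau>0,\qquad0\le w_i\le M-1\ \ (1\le i\le e),\qquad\gcd(b_1,b_2)=1,\qquad0\le x_2<b_1 .
\]
By \eqref{tau}, each integer pair $(\tau,u)$ satisfying the first three conditions comes from exactly one regular point.

The numbers $\zeta(v)=VF(v)^{f/2}$ of distinct regular points differ by at least $J$. To see this, take first two points with the same $\tau$, and let $i$ be the first index at which their vectors $u$ differ. Their values of $h$ differ by at least
\[
M^{-i}-(M-1)\sum_{l=i+1}^eM^{-l}=M^{-e}.
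\]
Also $0\le h\le1-M^{-e}$. In all cases, therefore, the values of $F$ differ by at least $M^{-e}/A$, with $M$ evaluated at the lower point. Since $F\ge R^2$, the values of $\zeta$ differ by at least
\[
\frac f2\,VR^e\,\frac{M^{-e}}A=\frac{fV}{2A\sigma^e}=J .
\]

Next we count the regular points. For large $\tau$, there are $(1+o(1))M^e$ integer vectors $u$ with $0\le w_i\le M-1$. A prime $p$ dividing both $b_1$ and $b_2$ satisfies $P<p\le b_1=O(R)$. Modulo such a prime the forms $y_1,y_2$ are independent. The number of $u$ for which $b_1,b_2$ are not coprime is thus at most
\[
\sum_{P<p\le O(R)}(M/p+1)^2(M+1)^{e-2}\le\bigl(2/P+o(1)\bigr)M^e .
\]
The sum of $M^e$ over $\tau\le A(T/V)^{2/f}$ is $(1+o(1))T/J$. Hence
\begin{equation}\label{count}
\#\{v\text{ regular}:\zeta(v)\le T\}\ge\bigl(1-2/P-o(1)\bigr)T/J .
\end{equation}

Let $\mathcal S=\{Q=1\}$, with the invariant measure $\nu(C)=\operatorname{vol}\{rv:0<r\le1,\ v\in C\}$. For regular points we have $u=O(R)$, $b_1\asymp R$ and $x_2=O(R)$. Then \eqref{tau} gives $x_1=O(R)$ and $Q=R^2+O(R)$. Their directions $v/\sqrt{Q(v)}$ therefore accumulate only on the compact set
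\[
\mathcal M=\{v\in\mathcal S:u\in B,\ 0\le x_2\le Ay_1(u)\}.
\]
Using $Q$ in place of $x_1$ as a coordinate, we find
\[
\nu(\mathcal M)=\int_0^1A\sigma^eQ^{e/2}\,dQ=V/J .
\]

\paragraph{Step 2. Cutting the cone.}
Let $G$ be the identity component of $SO(Q)$. The group $\Gamma=G\cap SL_f(\mathbb Z)$ is a lattice in $G$ \cite{BH}. We use Moore's theorem \cite{Moore} in the following form. Let $G$ be connected and semisimple, with finite centre and no compact factors, and let $G_1$ be a closed subgroup with unbounded image in every simple factor. Then every lattice of $G$ acts ergodically on $G/G_1$.

If $Q$ has signature $(f_+,f_-)$ with $f_\pm\ge2$, then $\mathcal S$ is connected and $G$ acts on it transitively. The stabilizer is locally isomorphic to $SO(f_+-1,f_-)$ and is noncompact. The Lie algebra of $G$ is simple except in signature $(2,2)$, where the stabilizer lies diagonally in the two factors. Thus $\Gamma$ acts ergodically on $(\mathcal S,\nu)$.

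We apply the classical exhaustion argument to $\mathcal K\cap\mathcal S$ and to $J$ disjoint copies of $\mathcal M$. Both have total measure $V$. Enumerate all pairs $(g_i,j_i)\in\Gamma\times\{0,\dots,J-1\}$. Inductively, let $C_i$ consist of the unused points $v\in\mathcal K\cap\mathcal S$ for which $g_iv$ is an unused point of copy $j_i$, and declare these points and their images used. The two sets left at the end have equal measure. If it were positive, ergodicity would give a pair $(g_i,j_i)$ matching a leftover point with a leftover point, contrary to the definition of $C_i$. Hence $\sum_i\nu(C_i)=V$.

Each $C_i$ is semialgebraic, so its boundary in $\mathcal S$ has measure zero. We can therefore choose finitely many open sets $O_i\subset\mathcal S$ with $\overline{O_i}\subset\operatorname{int}C_i$ and
\[
\sum_i\nu(O_i)\ge V-\frac V{JP}.
\]
Call a regular point \emph{complete} if, for every $j$, its direction lies in some $g_iO_i$ with $j_i=j$. The directions of the other regular points accumulate on a compact set of measure at most $V/(JP)$. Counting lattice points in cones over small neighbourhoods of that set, and using \eqref{count}, we obtain
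\begin{equation}\label{complete}
\#\{v\text{ complete}:\zeta(v)\le T\}\ge\bigl(1-3/P-o(1)\bigr)T/J .
\end{equation}

\paragraph{Step 3. One periodic pattern.}
Choose smooth functions $\chi_i$ on $\mathbb R^f\setminus\{0\}$, homogeneous of degree zero, equal to one over $O_i$ and supported over $\operatorname{int}C_i$. For large $|I|$, with $v=I-\mu$, define
\begin{equation}
H^P(I)=Q(v)+\sum_i\chi_i(v)\Bigl[\bigl(F(g_iv)^{f/2}+s_{j_i}/V\bigr)^{2/f}-Q(v)\Bigr].
\end{equation}
Extend it to a smooth positive function on $\mathcal K$. On a cone about $\mathcal M$, the function $h$ is a symbol of order zero and $F-Q=(x_1+h)/A$. Since $Q(g_iv)=Q(v)$, the difference $H^P-Q$ is a symbol of order one. In particular, $(1+o(1))T$ unfolded levels lie below $T$.

Each complete point $v$ gives $J$ lattice points $g_i^{-1}v+\mu$, one for each $j$. Apart from finitely many exceptions, they lie in $\mathcal K$ and have the unfolded levels
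\[
\zeta(v)+s_j,\qquad j=0,\dots,J-1 .
\]
Different pairs $(v,j)$ give different lattice points, because the $C_i$ are disjoint. By \eqref{complete}, at most $3T/P+o(T)$ other levels lie below $T$. The intervals $[\zeta(v),\zeta(v)+J)$ of complete points are disjoint, and they leave uncovered a part of $[0,T]$ of length at most $3T/P+o(T)$.

Take $x$ uniform in $[0,T]$ and fix $m$. By Markov's inequality, the following three statements hold with probability $1-O((m+J)P^{-1/2})-o(1)$. The point $x$ is covered. The uncovered length within distance $m+3J$ of $x$ is at most $P^{-1/2}$. None of the other levels lies within distance $m$ of $x$.

When $x$ is covered, its position $U$ in its interval is uniform on $[0,J)$, up to a negligible boundary effect. On the above event, the levels within distance $m$ of $x$ are those of $Y_{J,s}$, each displaced by at most $P^{-1/2}$. Write $\Phi_l[H;x]$ for the $l$th unlabelled test functional of the unfolded spectrum of $H$ seen from $x$. We have shown that
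\begin{equation}\label{approx}
\lim_{P\to\infty}\limsup_{T\to\infty}
\Bigl|\frac1T\int_0^T\Phi_l[H^P;x]\,dx-\langle\Phi_l(Y_{J,s})\rangle\Bigr|=0 .
\end{equation}

\paragraph{Step 4. The full limit.}
Multiplying $Q$ and $H$ by a positive constant does not change the unfolded levels. Steps 1--3 therefore apply to positive multiples of rational forms that vanish on a rational plane. A general $Q$ as in the theorem is obtained from $v_1v_2+v_3v_4\pm v_5^2\pm\dots\pm v_f^2$ by a real linear substitution. Approximate the substitution by rational ones and rescale. This gives forms $Q_k$ to which Steps 1--3 apply, with $\|Q_k-Q\|\le2^{-k}$ and the same volume $V$. In the last case of the theorem we take $Q_k=Q$.

By Lemma \ref{l1} and \eqref{approx}, there are functions $H_k$ and numbers $T_k$ such that $H_k-Q_k$ is a symbol of order one and
\begin{equation}\label{stage}
\Bigl|\frac1T\int_0^T\Phi_l[H_k;x]\,dx-\langle\Phi_l(X)\rangle\Bigr|\le\frac1k
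\qquad(l\le k,\ T\ge T_k).
\end{equation}
Set $H=H_k$ where $(1+1/k)T_k\le VQ^{f/2}\le T_{k+1}$. In the shell $T_k\le VQ^{f/2}\le(1+1/k)T_k$, interpolate between $H_{k-1}$ and $H_k$ by a smooth cutoff, whose derivatives are $O(k^{|\alpha|}|I|^{-|\alpha|})$. Below $T_2$ take $H=H_1$.

We are free to increase the $T_k$. Take $T_{k-1}=o(T_k)$, and let $\log T_k$ exceed $k^k$ times all symbol constants of $H_k-Q_k$ and $H_{k-1}-Q_{k-1}$ up to order $k$. These differences then contribute $O(|I|^{1-|\alpha|}\log|I|)$ to $\partial^\alpha(H-Q)$. The differences $Q_k-Q$ contribute $O(k^{|\alpha|}2^{-k}|I|^{2-|\alpha|})$. This proves \eqref{sym} and its sharper version.

In particular $H/Q\to1$. Let $T_k\le T\le T_{k+1}$. Outside a set of $x$ of measure $o(T)$, the value $\Phi_l[H;x]$ equals $\Phi_l[H_{k-1};x]$ on $[0,T_k]$ and $\Phi_l[H_k;x]$ on $[T_k,T]$. Apply \eqref{stage} to $H_{k-1}$ at $T_k$, and to $H_k$ at $T_k$ and at $T$. We obtain
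\[
\frac1T\int_0^T\Phi_l[H;x]\,dx\longrightarrow\langle\Phi_l(X)\rangle
\]
for every $l$. This proves Theorem \ref{t3}.\hfill$\square$

\section{Harmonic channel systems}\label{s6}

The same mechanism operates for a Schr\"odinger operator with two degrees of freedom. Consider
\begin{equation}\label{channel}
-\hbar^2\Delta+x^2+\hbar^2W(x)\quad\text{on }\mathbb R\times[0,\pi],\qquad W\in C_c^\infty(\mathbb R),
\end{equation}
with a Dirichlet condition on one wall and a Neumann condition on the other. The classical Hamiltonian is $2I_1+I_2^2$, and its energy curves are parabolas. The Thomas--Fermi density is $\sqrt E/(2\hbar^2)$. We take $N=1/\hbar=2^k$ and average over $|E-J^2|\le\delta$, where $J$ is a positive integer, $\delta\to0$ and $\delta/\hbar\to\infty$. Labels are ignored.

\begin{proposition}\label{p2}
For $W=0$ and $J=1$, the unfolded levels converge in the sense of \eqref{conv} to a uniformly shifted copy of $\mathbb Z$. In particular,
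\[
\Sigma^2(L)\to\{L\}(1-\{L\}),
\]
where $\{L\}$ is the fractional part of $L$. For every admissible $X$ and every $\varepsilon>0$, there are $J$ and $W$ such that the unfolded levels are within $d$-distance $\varepsilon$ of $X$ for all large $k$.
\end{proposition}

\begin{proof}
For $W=0$ the levels are
\[
\hbar(2m+1)+\hbar^2(n+\tfrac12)^2=\hbar+\tfrac14\hbar^2+2\hbar^2t,\qquad t=Nm+\tfrac12n(n+1),
\]
with $m,n\ge0$. On each block $jN\le n<(j+1)N$, the numbers $n(n+1)/2$ are distinct modulo $N$. Indeed, one of $n-n'$ and $n+n'+1$ is odd, and for distinct $n,n'$ in the block neither is divisible by $2N$.

For each $t$, every block thus contains exactly one $n$ that makes $m$ an integer. In our window the condition $m\ge0$ reads $\hbar n\le J+o(1)$. The window contains many periods of $t$ modulo $N$, so all $n$ in a block occur with asymptotically equal frequency. It follows that all but a vanishing fraction of the integers $t$ carry exactly $J$ levels, one from each block $j<J$. None carries more than $J+1$. For $J=1$ this proves the first assertion.

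The perturbation has norm $O(\hbar^2)$, and the gaps of the oscillator are $2\hbar$. Its eigenvalue $a=\hbar(2m+1)$ is therefore shifted by $\hbar^2$ times the expectation of $W$, up to $O(\hbar^3)$. By the arcsine law for oscillator eigenstates, this expectation is $\overline W(a)+o(1)$, uniformly for bounded $a$, where
\[
\overline W(a)=\frac1\pi\int_0^\pi W(\sqrt a\cos\phi)\,d\phi .
\]
Up to a common constant, the unfolded levels are then
\[
Jt+\tfrac J2\overline W(a)+o(1),\qquad a=J^2-(\hbar n)^2+o(1).
\]
The average of $x^{2l}$ is a nonzero multiple of $a^l$. Taking $W$ to be an even polynomial on $|x|\le J+1$, we can make $\overline W$ any polynomial on $[0,J^2+1]$.

Choose a step pattern with $d(Y_{J,s},X)<\varepsilon/2$. Given $\eta>0$, the Weierstrass theorem provides $W$ with $|\frac J2\overline W|\le J+1$ on $[0,J^2]$ and
\[
\bigl|\tfrac J2\overline W(J^2-p^2)-s_j\bigr|\le\eta\qquad(j+\eta\le p\le j+1-\eta,\ 0\le j<J).
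\]
Except for a fraction $2J\eta+o(1)$ of the integers $t$, the levels carried by $t$ are within $\eta+o(1)$ of the numbers $Jt+s_j$. For large $k$ the local counts have a bound independent of $\eta$. The limiting distance from $Y_{J,s}$ is therefore less than $\varepsilon/2$ when $\eta$ is small.
\end{proof}

The first case has the form \eqref{MT} with $\bar c(r)=2\{r\}$, which has the wrong sign for \eqref{range}. By Theorem \ref{t2}, no division into independent stationary components of small weight can account for this spectrum.

\section{Discussion and conclusion}\label{s7}

Makino and Tasaki inferred from \eqref{MT} that an integrable system with independent components may have non-Poissonian statistics. Theorem \ref{t2} gives the complete list of the number variances that can arise in this way, and shows that a single smooth Hamiltonian attains all of them. Theorem \ref{t1} shows that the independence assumption is essential. Smoothness, curvature of the energy surfaces and condensation of eigenstates on tori do not imply it. With three or more degrees of freedom, they exclude no admissible statistics. In particular, the full random matrix statistics, with its logarithmic number variance, does not imply chaos even when the classical limit is smooth and nondegenerate.

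Our systems are specially constructed, so they do not contradict the Berry--Tabor conjecture for generic systems. The convergence holds for each fixed $L$, and we claim no rate. Each version of the result has its own restriction. Theorem \ref{t1}(a) allows a correction that depends on $\hbar$ and vanishes in $C^\infty$. Theorem \ref{t1}(b) has no such correction, but uses a sequence of values of $\hbar$ and slowly shrinking windows. Theorem \ref{t3} has neither restriction, but gives only convergence in law. Its proof does not bound the second moment of the exceptional levels, and we make no claim about its number variance. For two degrees of freedom we have obtained approximation to any accuracy. We do not know whether the GOE statistics can occur exactly for a fixed smooth nondegenerate classical Hamiltonian in that case.

\begin{thebibliography}{99}
\bibitem{BGS} O. Bohigas, M. J. Giannoni and C. Schmit, Phys. Rev. Lett. \textbf{52} (1984), 1.
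\bibitem{BT} M. V. Berry and M. Tabor, Proc. R. Soc. London A \textbf{356} (1977), 375.
\bibitem{Sarnak} P. Sarnak, Values at integers of binary quadratic forms, CMS Conf. Proc. \textbf{21} (1997), 181.
\bibitem{Marklof} J. Marklof, Ann. of Math. \textbf{158} (2003), 419.
\bibitem{EMM} A. Eskin, G. A. Margulis and S. Mozes, Ann. of Math. \textbf{161} (2005), 679.
\bibitem{KMW} W. Kim, J. Marklof and M. Welsh, Values of ternary quadratic forms at integers and the Berry--Tabor conjecture for 3-tori, arXiv:2601.03209.
\bibitem{CK} R. D. Connors and J. P. Keating, J. Phys. A \textbf{30} (1997), 1817.
\bibitem{BR} M. V. Berry and M. Robnik, J. Phys. A \textbf{17} (1984), 2413.
\bibitem{MT} H. Makino and S. Tasaki, Long-range spectral statistics of classically integrable systems, arXiv:nlin/0511032.
\bibitem{Pandey} A. Pandey, Ann. of Phys. \textbf{119} (1979), 170.
\bibitem{MMT} H. Makino, N. Minami and S. Tasaki, Statistical properties of spectral fluctuations for a quantum system with infinitely many components, arXiv:0902.1282.
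\bibitem{Makino} H. Makino, $E(k,L)$ level statistics of classically integrable quantum systems based on the Berry--Robnik approach, arXiv:2208.09845.
\bibitem{Wu} H. Wu, M. Valli\`eres, D. H. Feng and D. W. L. Sprung, Phys. Rev. A \textbf{42} (1990), 1027.
\bibitem{Crehan} P. Crehan, Chaotic spectra of classically integrable systems, arXiv:chao-dyn/9506014.
\bibitem{EP} A. Enciso and D. Peralta-Salas, On quantum integrability and Hamiltonians with pure point spectrum, arXiv:math-ph/0406022.
\bibitem{BLS} L. Benet, F. Leyvraz and T. H. Seligman, Wigner--Dyson statistics for a class of integrable models, arXiv:nlin/0306009.
\bibitem{Kallenberg} O. Kallenberg, \emph{Random Measures, Theory and Applications} (Springer, 2017).
\bibitem{Bjorklund} M. Bj\"orklund, Generic point processes are intermittently hyperuniform and maximally rigid, arXiv:2611.01975.
\bibitem{Rivest} R. L. Rivest, Finite Fields Appl. \textbf{7} (2001), 287.
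\bibitem{BH} A. Borel and Harish-Chandra, Ann. of Math. \textbf{75} (1962), 485.
\bibitem{Moore} C. C. Moore, Amer. J. Math. \textbf{88} (1966), 154.
\end{thebibliography}

\end{document}
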